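\documentclass[final]{siamltex}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\nv}{\boldsymbol{n}}
\newcommand{\An}{A_{\nv}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}

\begin{document}

\title{Stability of overset grid methods for symmetric hyperbolic systems in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that overset (Chimera) grid methods for linear symmetric hyperbolic systems are stable in $L^2$, uniformly in the mesh size, in any dimension and at any order, when the overlap is fixed and the component schemes are dissipative enough. The result covers discontinuous Galerkin methods on unstructured meshes and finite differences with interpolation on curvilinear grids. We also obtain error estimates and, in the first case, mesh-independent convergence of Schwarz waveform relaxation. Two counterexamples show that neither assumption can be dropped.
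\end{abstract}

\pagestyle{myheadings}
\thispagestyle{plain}
\markboth{Stability of overset grid methods}{Stability of overset grid methods}

\section{Introduction}
In aerodynamics, electromagnetics or global weather prediction, a complicated domain is often covered by several simple grids which overlap and do not match. Each grid takes the data on its artificial boundary from the solution on another grid, its donor. These overset methods have been in use for more than forty years, with finite differences \cite{SB,CH,KS} and more recently with discontinuous Galerkin (DG) schemes \cite{GBOT}. Their stability for hyperbolic systems in more than one space dimension has remained an open problem, recorded as such in \cite{KNG,GLWN}.

Stability of a one-dimensional composite scheme was proved by Starius \cite{Starius}. The normal mode theory \cite{GKS,Berger,Michelson} needs translation invariance along the boundary, which two unrelated multidimensional grids do not have. Summation by parts gives energy estimates in one dimension \cite{SPB}, and in two dimensions for simultaneously diagonalizable matrices \cite{Reichert}. In computations, the coupling is usually stabilized by upwind or artificial dissipation, see for instance \cite{ABH}.

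Kopriva, Nordstr\"om and Gassner \cite{KNG} studied the continuous problem on fixed overlapping domains, and obtained an energy bound in two dimensions by adding interior penalties to the equations. For DG spectral element discretizations in one dimension, the bounds of \cite{KWN} depend on the mesh. The latest result known to us is due to Glaubitz, Lampert, Winters and Nordstr\"om \cite{GLWN}. With new sub-cell operators they prove conservation and energy stability for scalar advection in one dimension, with a fixed overlap.

Non-matching grids are better understood when there is no overlap. Halpern, Japhet and Szeftel \cite{HJS}, building on the energy argument of Lions \cite{Lions}, regard the coupled scheme as the limit of a Schwarz waveform relaxation algorithm. Each subdomain solves a problem with Robin data which has its own energy estimate, the grids are connected by $L^2$ projections, and the energy received by a subdomain is paid for by a term that its neighbor loses. A single inequality then gives both the convergence of the iteration and the well-posedness of the coupled scheme.

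On overset grids, this loss is no longer available on the interface, which runs through the interior of the donor. We find it instead in the numerical dissipation of the donor, after subtracting from each solution the $L^2$ projection of a cut-off of its donors. The outcome is the estimate
\begin{equation}\label{eq:main}
\sum_i\|u_i(t)\|^2_{L^2(\Omega_i)}\le Ce^{Ct/\delta}\sum_i\|u_i(0)\|^2_{L^2(\Omega_i)},
\end{equation}
where $\delta$ measures the overlap and $C$ is independent of the mesh size and of the relative position of the grids. The matrices may be variable and need not commute. The grids exchange boundary data only: the volume projections occur in the proof, not in the scheme. Estimate \eqref{eq:main} is stability in the sense of Lax and Richtmyer. Unlike \cite{GLWN}, we do not claim conservation or a nonincreasing energy.

Section 2 deals with the DG scheme on a single grid. It includes a penalty on the jumps of derivatives, which is needed only on faces that are close to characteristic.\\
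In Section 3 we couple the grids and prove \eqref{eq:main}, the convergence of waveform relaxation, and an error estimate of order $k+1/2$ for polynomials of degree $k$.\\
Section 4 treats dissipative finite differences with interpolation on curvilinear grids, on a domain without physical boundary.\\
Section 5 contains the counterexamples. With characteristic faces, the plain upwind DG method can amplify the data by $h^{-1/(4k+4)}$ although the overlap is fixed. With an overlap of a fixed number of cells, a dissipative scheme can grow like $e^{ct/h}$.\\

Let $\Omega$ be a bounded Lipschitz polyhedron in $\R^N$, or a flat torus. The unknown $u$ has values in $\R^m$ and solves
\begin{equation}\label{eq:pde}
\partial_tu+\cA u=f\ \mbox{ in }\Omega\times(0,T),\qquad (M-\An)u=0\ \mbox{ on }\partial\Omega\times(0,T),
\end{equation}
with $u(0)=u_0$. Here $\cA=\sum_\alpha A_\alpha\partial_\alpha+B$ and $\An=\sum_\alpha n_\alpha A_\alpha$. The matrices $A_\alpha(x)$ are symmetric and Lipschitz continuous, and $B(x)$, $M(x)$ are bounded. A single constant $\rho\ge1$ bounds the corresponding norms and appears in all our structural assumptions. The boundary condition is dissipative, as in \cite{EG}:
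\begin{equation}\label{eq:M}
|(M-\An)\xi|^2\le\rho\,M\xi\cdot\xi,\qquad \xi\in\R^m .
\end{equation}
The choice $M=|\An|$ gives the characteristic condition. Since $M^T+\An=(M+M^T)-(M-\An)$, \eqref{eq:M} also holds for $M^T+\An$, with another constant.

We cover $\Omega$ by subdomains $\Omega_i$, $1\le i\le I$, with artificial boundaries $\Gamma_i=\partial\Omega_i\cap\Omega$. Let $\cN_i$ be the set of donors of $\Omega_i$. For $j\in\cN_i$, the weight $\omega_{ij}$ is a Lipschitz function which vanishes near $\Omega\setminus\Omega_j$, and $\sum_j\omega_{ij}=1$ on $\Gamma_i$. With $\An^\pm=\frac12(|\An|\pm\An)$, the Schwarz waveform relaxation algorithm reads
\begin{equation}\label{eq:swr}
\partial_tu_i^n+\cA u_i^n=f\ \mbox{ in }\Omega_i,\qquad
\An^-u_i^n=\An^-\sum_{j\in\cN_i}\omega_{ij}u_j^{n-1}\ \mbox{ on }\Gamma_i,
\end{equation}
with the initial and physical boundary conditions of \eqref{eq:pde}. The overset problem is \eqref{eq:swr} without the superscripts. Characteristic data play the part of the Robin data of \cite{HJS}, since the energy flux $\An v\cdot v=\An^+v\cdot v-\An^-v\cdot v$ is a difference of squares.

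The following computation is the model for our proofs. Take a smooth solution of the overset problem with $f=0$, and set
\begin{equation}\label{eq:model}
y_{ij}=\omega_{ij}u_j,\qquad w_i=u_i-\sum_{j\in\cN_i}y_{ij}\quad\mbox{in }\Omega_i .
\end{equation}
These functions have no incoming data, and solve the equation with sources $\pm\sum_\alpha(\partial_\alpha\omega_{ij})A_\alpha u_j$. Gr\"onwall's lemma therefore bounds $\sum\|w_i\|^2+\sum\|y_{ij}\|^2$, which is equivalent to $\sum\|u_i\|^2$. After discretization the two terms in $w_i$ solve different equations, whose difference is an operator of size $1/h$. Our task is to control it.

\section{Studying the scheme on one grid}
We first define the subdomain solver and identify what it dissipates.

\subsection{The local problem}
Each $\Omega_i$ has a conforming mesh $\cT_i$ of closed simplices or parallelotopes $K$, of diameter $h_K$. A face lies in $\partial\Omega$ or has its relative interior in $\Omega$. Faces of the second kind form the set $\cF_i$. They are interior, in which case we write $F\in\cF_i^0$, or artificial, in which case we write $F\subset\Gamma_i$. For any face $F$, $O_F$ is the interior of the union of the one or two elements containing $F$, and $h_F$ is the diameter of one of them. The barycenters are $x_K$ and $x_F$.

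\medskip\noindent\textbf{(H1)} Each $K$ contains a ball of radius $h_K/\rho$. Two elements which intersect, in the same mesh or not, satisfy $h_K\le\rho h_{K'}$. The largest diameter $h$ is at most $1$.
\medskip

In Sections 2 and 3, $c$ and $C$ are positive constants depending only on $N$, $m$, $k$ and $\rho$. We write $\|\cdot\|_X$ for the norm in $L^2(X)$, and omit $X=\Omega$. Let $\PP_k$ be the $\R^m$-valued polynomials of degree at most $k\ge0$. The space $V_i$ consists of the functions which are in $\PP_k$ on each $K\in\cT_i$ and \emph{vanish outside $\Omega_i$}, and $P_i$ is the $L^2$ projection on $V_i$.

Each face has a unit normal $\nv$ pointing from the side $-$ to the side $+$, and outward on $\partial\Omega_i$. We set $[v]=v^--v^+$ and $\{v\}=\frac12(v^-+v^+)$. For $v\in V_i$ and $F\in\cF_i$, let $q_F(v)\in\PP_k$ be the polynomial of $v$ on the side $-$ minus its polynomial on the side $+$. We define
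\[
\cD_Fq=\bigl(h_F^l\,\partial_{\nv}^lq_{\,|F}\bigr)_{0\le l\le k},\quad J_Fv=\cD_Fq_F(v),\quad
|v|_i^2=\sum_{F\in\cF_i}\|J_Fv\|_F^2+\int_{\partial\Omega}Mv\cdot v .
\]
A polynomial $q\in\PP_k$ is determined by $\cD_Fq$. By scaling, if $K\supset F$ and $O$ lies within a distance $Ch_F$ of $F$,
\begin{equation}\label{eq:scal}
c\,h_F^{(N-1)/2}\|q\|_{L^\infty(O)}\le \|\cD_Fq\|_F\le Ch_F^{-1/2}\|q\|_K .
\end{equation}

Let $y$ and $v$ be piecewise $H^1$ on a polyhedral partition of $\Omega$ with interior skeleton $\Sigma$. With derivatives taken piecewise and $\cA^*$ the formal adjoint, Green's formula shows that the two expressions
\begin{subequations}
\begin{align}
a(y,v)&=\int_\Omega\cA y\cdot v-\int_\Sigma\An[y]\cdot\{v\}+\frac12\int_{\partial\Omega}(M-\An)y\cdot v\label{eq:a1}\\
&=\int_\Omega y\cdot\cA^*v+\int_\Sigma\An\{y\}\cdot[v]+\frac12\int_{\partial\Omega}y\cdot(M^T+\An)v\label{eq:a2}
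\end{align}
\end{subequations}
agree. They do not depend on the partition, so the form $a$ is common to all grids. For $u,v\in V_i$ and boundary data $g=(g_0,\dots,g_k)$ on $\Gamma_i$, we set
\begin{gather*}
s_i(u,v)=\sum_{F\in\cF_i}\int_FS_FJ_Fu\cdot J_Fv,\qquad b_i(u,v)=a(u,v)+s_i(u,v),\\
\ell_i(g,v)=\sum_{F\subset\Gamma_i}\int_F\Bigl(S_Fg\cdot J_Fv-\frac12\An g_0\cdot v^-\Bigr).
\end{gather*}
We call $L_i$ the operator of $b_i$ on $V_i$. The local problem is to find $u_i(t)\in V_i$ such that
\begin{equation}\label{eq:local}
(\partial_tu_i,v)+b_i(u_i,v)=(f,v)+\ell_i(g,v),\qquad v\in V_i .
\end{equation}
An artificial face is thus treated like an interior one, with $g$ as exterior state.

\medskip\noindent\textbf{(H2)} The matrices $S_F(x)$ are symmetric, with $|\xi_0|^2/\rho\le S_F\xi\cdot\xi\le\rho|\xi|^2$ for $\xi=(\xi_0,\dots,\xi_k)$. Each $F\in\cF_i$ is either \emph{fully penalized}, meaning $S_F\xi\cdot\xi\ge|\xi|^2/\rho$, or \emph{noncharacteristic}, meaning $|\An(x_F)^{-1}|\le\rho$.
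\medskip

The plain upwind method is $S_F\xi\cdot\xi=\frac12|\An|\xi_0\cdot\xi_0$. It satisfies (H2) when $\An$ is uniformly invertible on the faces. This is the case in one dimension with nonzero wave speeds, and on every mesh for the two-dimensional wave system
$A_1=\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$, $A_2=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$.
For any other system, (H2) holds once a fixed positive multiple of the identity, however small, is added to $S_F$.

Under (H2) the scheme dissipates the jumps of all derivatives, in a suitable scalar product. We build it in the manner of the compensating matrices of Shizuta and Kawashima \cite{SK}.

\begin{theorem}\label{th:local}
Under {\rm(H1)} and {\rm(H2)}, there is a self-adjoint operator $Z_i$ on $V_i$ such that, for all $v\in V_i$,
\[
\|Z_iv-v\|\le\tfrac12\|v\|,\qquad |Z_iv|_i\le C|v|_i,\qquad b_i(v,Z_iv)\ge c|v|_i^2-C\|v\|^2 .
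\]
\end{theorem}
\begin{proof}
Let $\sigma^2=s_i(v,v)+\int_{\partial\Omega}Mv\cdot v$, and let $\sigma_K^2$ be the contribution of the faces of $K$ to $\sigma^2$. Averaging \eqref{eq:a1} and \eqref{eq:a2} gives
\begin{equation}\label{eq:coer0}
b_i(v,v)\ge\tfrac12\sigma^2-C\|v\|^2 .
\end{equation}
This controls $J_Fv$ on the fully penalized faces. Let $F$ be one of the others, and set
\[
\cA_F=h_F\sum_\alpha A_\alpha(x_F)\partial_\alpha,\qquad \gamma_lv=\bigl(\cA_F^l\,q_F(v)\bigr)_{|F}.
\]
Then $\gamma_0v=[v]$ and $\gamma_{k+1}v=0$. The operator $\cA_F^l$ is $h_F^l\An(x_F)^l\partial_{\nv}^l$ plus terms with fewer normal derivatives. By induction on $l$ and the inverse inequality on $F$, $\sum_{l=0}^k\|\gamma_lv\|_F^2$ is uniformly equivalent to $\|J_Fv\|_F^2$.

We test $L_iv$ with polynomials supported in an element $K\supset F$, using \eqref{eq:a1}. By (H2), \eqref{eq:M} and \eqref{eq:scal},
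\[
\|L_iv-h_F^{-1}\cA_Fv\|_K\le C\bigl(\|v\|_K+h_F^{-1/2}\sigma_K\bigr).
\]
With $\tau_F^2=\sum_{K\supset F}(\|v\|_K^2+\sigma_K^2)$, it follows that $\|h_F\gamma_lL_iv-\gamma_{l+1}v\|_F\le C\tau_F$. Hence the symmetric form
\[
\kappa_F(u,v)=h_F\sum_{l=1}^k2^{l^2}\int_F\bigl(\gamma_lu\cdot\gamma_{l-1}v+\gamma_{l-1}u\cdot\gamma_lv\bigr)
\]
satisfies
\[
\kappa_F(L_iv,v)\ge\sum_{l=1}^k2^{l^2}\bigl(\|\gamma_lv\|_F^2-\|\gamma_{l+1}v\|_F\|\gamma_{l-1}v\|_F\bigr)-C\tau_F\|J_Fv\|_F .
\]
Since $2^{l^2}xy\le\frac14(2^{(l+1)^2}x^2+2^{(l-1)^2}y^2)$ and $\|\gamma_0v\|_F\le C\tau_F$, we obtain
\begin{equation}\label{eq:kappa}
\kappa_F(L_iv,v)\ge c\|J_Fv\|_F^2-C\tau_F^2 .
\end{equation}

Define $Z_i$ by $(Z_iu,v)=(u,v)+\varepsilon\sum_F\kappa_F(u,v)$, the sum running over the faces which are not fully penalized. We have $|\kappa_F(u,v)|\le Ch_F\|J_Fu\|_F\|J_Fv\|_F$, so that
\[
\|Z_iv-v\|_K\le C\varepsilon h_K^{1/2}\sum_{F\in\cF_i,\ F\subset K}\|J_Fv\|_F .
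\]
With \eqref{eq:scal}, this gives the first two claims for small $\varepsilon$. The third one follows, again for small $\varepsilon$, from \eqref{eq:coer0}, \eqref{eq:kappa} and $b_i(v,Z_iv)=b_i(v,v)+\varepsilon\sum_F\kappa_F(L_iv,v)$.
\end{proof}

\subsection{Consistency for rough functions}
The next estimates rest on the orthogonality argument of the classical error analysis \cite{JP,EG}. We state them without smoothness, since they will be applied to functions from another grid. For $y$ piecewise $H^1$, let
\[
\eta_i(y)^2=\sum_{K\in\cT_i}\|y-P_iy\|^2_{\partial K}+\sum_{F\in\cF_i^0}\|J_FP_iy\|_F^2 ,
\]
with traces on $\partial K$ taken from inside $K$. On $\Gamma_i$ we write $Jv$ for the collection of the $J_Fv$.

\begin{lemma}\label{lem:cons}
For $y$ piecewise $H^1$, $v\in V_i$ and any data $g$,
\begin{multline}\label{eq:cons1}
|b_i(P_iy,v)-\ell_i(g,v)-a(y,v)|\le C\|y-P_iy\|_{\Omega_i}\|v\|\\
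+C\bigl(\eta_i(y)+\|JP_iy-g\|_{\Gamma_i}+\|[y]\|_{\Gamma_i}\bigr)|v|_i .
\end{multline}
If $v$ vanishes on the elements which have an artificial face, then
\begin{equation}\label{eq:cons2}
|b_i(v,P_iy)-a(v,y)|\le C\|v\|\,\|y\|+C|v|_i\,\eta_i(y).
\end{equation}
\end{lemma}
\begin{proof}
Let $z=P_iy-y$. On each $K\in\cT_i$, $z$ is orthogonal to $\sum_\alpha A_\alpha(x_K)\partial_\alpha v$. By the Lipschitz continuity of $A_\alpha$ and the inverse inequality, $\int z\cdot\cA^*v$ and $\int\cA v\cdot z$ are bounded by $C\|z\|_{\Omega_i}\|v\|$.

The left-hand side of \eqref{eq:cons1} is $|a(z,v)+s_i(P_iy,v)-\ell_i(g,v)|$, and we use \eqref{eq:a2}. The interior faces and $\partial\Omega$ contribute at most $C\eta_i(y)|v|_i$. An artificial face contributes
\[
\int_F\Bigl(\frac12\An(z^-+g_0-y^+)\cdot v^-+S_F(J_FP_iy-g)\cdot J_Fv\Bigr),
\]
where $g_0-y^+=(g_0-(P_iy)^-)+z^-+[y]$. This proves \eqref{eq:cons1}.

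The left-hand side of \eqref{eq:cons2} is $|a(v,z)+s_i(v,P_iy)|$, and we use \eqref{eq:a1}. The artificial faces do not contribute, and the others give at most $C|v|_i\eta_i(y)$.
\end{proof}

\section{The discontinuous Galerkin method on overset grids}

\subsection{Transmission terms}
Let $F$ be a face of $\cT_i$ and $y\in V_j$. The \emph{pieces} of $y$ on $O_F$ are the polynomials which coincide with $y$ on some nonempty open subset of $O_F$. Zero is one of them if $O_F$ is not contained in $\overline{\Omega}_j$. We set
\[
\osc_F(y)=h_F^{(N-1)/2}\max\bigl\{\|q-q'\|_{L^\infty(O_F)}:\ q,q'\mbox{ pieces of $y$ on }O_F\bigr\}.
\]

\noindent\textbf{(H3)} For $F\subset\Gamma_i$ and $j\in\cN_i$, the donor is read by a linear map $G_F$ on $V_j$ such that $\|G_Fy-\cD_Fq\|_F\le\rho\osc_F(y)$ for every piece $q$ of $y$ on $O_F$.
\medskip

By the inverse inequality, this holds for the traces $(h_F^l\partial_{\nv}^ly^-)_l$, for their $L^2(F)$ projections on polynomials of degree $k$, and for their interpolants at fixed unisolvent nodes. The last assumption concerns the overlap.

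\medskip\noindent\textbf{(H4)} For some $\delta\in[h,1]$, the weights $\omega_{ij}:\overline\Omega\to[0,1]$ have Lipschitz constant at most $1/\delta$, and $\sum_{j\in\cN_i}\omega_{ij}=1$ on $\Gamma_i$. The weight $\omega_{ij}$ vanishes on every element, of any mesh, which meets $\overline{\Omega\setminus\Omega_j}$. Each grid has at most $\rho$ donors and is a donor of at most $\rho$ grids.
\medskip

Suppose that each connected component of $\Gamma_i$ has a single donor $j$, and lies at distance at least $2\delta$ from $\Omega\setminus\Omega_j$ and from the other components. Then we can take $\omega_{ij}=(1-d_{ij}/\delta)_+$, where $d_{ij}$ is the distance to the components served by $j$. These weights are $0$ or $1$ on $\Gamma_i$, and the coupling is the usual one. When several donors share a component, (H4) asks for a gradual transition between them.

Let $\bV=\prod_iV_i$, with $\|\bu\|^2=\sum_i\|u_i\|^2$ and $|\bu|^2=\sum_i|u_i|_i^2$. The data of grid $i$ are
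\[
g_i(\bu)_{|F}=\sum_{j\in\cN_i}\omega_{ij}(x_F)\,G_Fu_j,\qquad F\subset\Gamma_i ,
\]
and the overset scheme is \eqref{eq:local} with $g=g_i(\bu)$ for all $i$. We write it
\begin{equation}\label{eq:scheme}
\partial_t\bu+\cL\bu=\bff,\qquad (\cL\bu,\bv)=\sum_i\bigl(b_i(u_i,v_i)-\ell_i(g_i(\bu),v_i)\bigr),
\end{equation}
with $\bff=(P_if)_i$. Assumptions (H1)--(H4) are in force in the rest of this section.

The first lemma says that what one grid dissipates controls what another grid fails to represent. The passage from jumps of derivatives to differences of polynomials is the mechanism of the ghost penalty \cite{Burman}.

\begin{lemma}\label{lem:osc}
For all $i,j$ and $y\in V_j$, we have $\eta_i(y)\le C|y|_j$. If $j\in\cN_i$, we also have $\|JP_iy-Gy\|_{\Gamma_i}\le C|y|_j$, where $Gy=(G_Fy)_F$.
\end{lemma}
\begin{proof}
Let $F$ be any face of $\cT_i$. The open set $O_F\subset\Omega$ remains connected after removal of the skeleton of codimension two of $\cT_j$. Any two pieces of $y$ are therefore linked by a chain of pieces whose successive differences are $\pm q_{F'}(y)$, for faces $F'\in\cF_j$ meeting $O_F$. By (H1) there are at most $C$ such faces, and their sizes are comparable to $h_F$. Thus \eqref{eq:scal} gives
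\begin{equation}\label{eq:osc}
\osc_F(y)^2\le C\sum_{F'\in\cF_j,\ F'\cap O_F\ne\emptyset}\|J_{F'}y\|_{F'}^2 .
\end{equation}
Each $F'$ occurs for at most $C$ faces $F$, so that $\sum_F\osc_F(y)^2\le C|y|_j^2$.

Let $q$ be a piece of $y$ on $O_F$. On each element, $P_i$ reproduces $q$ and is bounded in $L^\infty$. Hence
\[
\|y-q\|_{L^\infty(O_F)}+\|P_iy-q\|_{L^\infty(O_F)}\le Ch_F^{(1-N)/2}\osc_F(y).
\]
The traces of $y-P_iy$ on $F$ are then bounded in $L^2(F)$ by $C\osc_F(y)$. By \eqref{eq:scal}, so is $J_FP_iy$ if $F$ is interior, and so is $J_FP_iy-\cD_Fq$ if $F$ is artificial. It remains to use (H3) and to sum over $F$.
\end{proof}

Let $\theta_{ij}$ be the function equal to $\omega_{ij}(x_K)$ on each $K\in\cT_j$. Multiplication by $\theta_{ij}$ maps $V_j$ into itself. Since $\theta_{ij}$ vanishes on the elements next to $\Gamma_j$,
\begin{equation}\label{eq:nodata}
\ell_j(g,\theta_{ij}v)=0\qquad\mbox{for all $g$ and all }v\in V_j .
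\end{equation}
For adjacent elements, the values of $\theta_{ij}$ differ by at most $Ch_K/\delta$, and $|b_j(1_Ku,1_{K'}v)|\le Ch_K^{-1}\|u\|_K\|v\|_{K'}$. Therefore
\begin{equation}\label{eq:comm}
|b_j(u,\theta_{ij}v)-b_j(\theta_{ij}u,v)|\le C\delta^{-1}\|u\|\,\|v\|,\qquad u,v\in V_j .
\end{equation}
For $\bu\in\bV$ and $v\in V_i$ we set $y_{ij}=\theta_{ij}u_j$ and
\[
r_i(\bu,v)=\sum_{j\in\cN_i}\bigl(b_i(P_iy_{ij},v)-b_j(u_j,\theta_{ij}P_jv)\bigr)-\ell_i(g_i(\bu),v).
\]
This is the residual of the projected donors in the scheme of grid $i$.

\begin{lemma}\label{lem:res}
For all $\bu\in\bV$ and $v\in V_i$,
\[
|r_i(\bu,v)|\le C\sum_{j\in\cN_i}\bigl(|y_{ij}|_j+\delta^{-1/2}\|u_j\|\bigr)\bigl(|v|_i+\delta^{-1/2}\|v\|\bigr).
\]
\end{lemma}
\begin{proof}
Fix $j\in\cN_i$, and let $y=y_{ij}$. The contribution of $j$ to $r_i$ is the sum of
\begin{align*}
R_1&=b_i(P_iy,v)-\ell_i(Gy,v)-a(y,v), & R_2&=a(y,v)-b_j(y,P_jv),\\
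R_3&=b_j(\theta_{ij}u_j,P_jv)-b_j(u_j,\theta_{ij}P_jv), & R_4&=\ell_i(\tilde g,v),
\end{align*}
where $\tilde g_{|F}=G_F\bigl((\theta_{ij}-\omega_{ij}(x_F))u_j\bigr)$.

Since $y$ jumps only across faces of $\cF_j$, we have $\|[y]\|_{\Gamma_i}\le|y|_j$. Then \eqref{eq:cons1} and Lemma \ref{lem:osc} give $|R_1|\le C(\|y\|\|v\|+|y|_j|v|_i)$.

For $R_2$ the two grids exchange their roles. We apply \eqref{eq:cons2} on grid $j$, and Lemma \ref{lem:osc} in the form $\eta_j(v)\le C|v|_i$. This gives the same bound as for $R_1$.

By \eqref{eq:comm}, $|R_3|\le C\delta^{-1}\|u_j\|\|v\|$. Finally, let $U_F$ be the union of the elements of $\cT_j$ which meet $O_F$. On $U_F$ we have $|\theta_{ij}-\omega_{ij}(x_F)|\le Ch_F/\delta$, so that $\|\tilde g\|_F\le Ch_F^{1/2}\delta^{-1}\|u_j\|_{U_F}$ by (H3) and \eqref{eq:scal}. Since $h\le\delta$, we get $|R_4|\le C\delta^{-1/2}\|u_j\|\,|v|_i$.
\end{proof}

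\subsection{Stability analysis}
The discrete counterpart of \eqref{eq:model} is
\begin{equation}\label{eq:w}
y_{ij}=\theta_{ij}u_j,\qquad w_i=u_i-\sum_{j\in\cN_i}P_iy_{ij}.
\end{equation}
For $\Lambda\ge1$, we define a self-adjoint operator $H$ on $\bV$ by
\begin{equation}\label{eq:H}
(H\bu,\bu)=\sum_i(Z_iw_i,w_i)+\Lambda\sum_{i,j}(Z_jy_{ij},y_{ij}),
\end{equation}
where double sums run over $1\le i\le I$, $j\in\cN_i$.

\begin{theorem}\label{th:stab}
There is $\Lambda$, depending only on $N$, $m$, $k$ and $\rho$, such that for all $\bu\in\bV$
\begin{equation}\label{eq:sym}
c\|\bu\|^2\le(H\bu,\bu)\le C\|\bu\|^2,\qquad (\cL\bu,H\bu)\ge c|H\bu|^2-C\delta^{-1}\|\bu\|^2 .
\end{equation}
If $\partial_t\bu+\cL\bu=\bff$ and $|(\bff(t),\bv)|\le\varphi(t)(\|\bv\|+|\bv|)$ for all $\bv\in\bV$, then
\begin{equation}\label{eq:stab}
\|\bu(t)\|^2\le Ce^{Ct/\delta}\Bigl(\|\bu(0)\|^2+\int_0^t\varphi(s)^2\,ds\Bigr).
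\end{equation}
\end{theorem}
\begin{proof}
The projections are contractions and $0\le\theta_{ij}\le1$. By \eqref{eq:w}, $\sum\|w_i\|^2+\sum\|y_{ij}\|^2$ is therefore equivalent to $\|\bu\|^2$. This is the first claim, for any fixed $\Lambda$.

Let for a moment $\bw\in\bV$ be arbitrary. Theorem \ref{th:local}, Lemma \ref{lem:res} and Young's inequality give
\[
\sum_i\bigl(b_i(w_i,Z_iw_i)+r_i(\bu,Z_iw_i)\bigr)\ge c|\bw|^2-C_1\sum_{i,j}|y_{ij}|_j^2-\frac C\delta\bigl(\|\bw\|^2+\|\bu\|^2\bigr).
\]
On the donors, Theorem \ref{th:local} and \eqref{eq:comm} give
\[
b_j(u_j,\theta_{ij}Z_jy_{ij})\ge c_1|y_{ij}|_j^2-C\delta^{-1}\|u_j\|^2 .
\]
This second inequality contains no seminorm with the wrong sign. We choose $\Lambda\ge(C_1+1)/c_1$ and obtain
\begin{multline}\label{eq:key}
\sum_i\bigl(b_i(w_i,Z_iw_i)+r_i(\bu,Z_iw_i)\bigr)+\Lambda\sum_{i,j}b_j(u_j,\theta_{ij}Z_jy_{ij})\\
\ge c\Bigl(|\bw|^2+\sum_{i,j}|y_{ij}|_j^2\Bigr)-\frac C\delta\bigl(\|\bw\|^2+\|\bu\|^2\bigr).
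\end{multline}

Now let $\bw$ be given by \eqref{eq:w}. Polarizing \eqref{eq:H}, we find
\begin{equation}\label{eq:Hu}
(H\bu)_j=Z_jw_j+\sum_{i:\,j\in\cN_i}\theta_{ij}\bigl(\Lambda Z_jy_{ij}-P_jZ_iw_i\bigr).
\end{equation}
In view of \eqref{eq:nodata} and the definition of $r_i$, the left-hand side of \eqref{eq:key} is exactly $(\cL\bu,H\bu)$. We still have to bound $|H\bu|$. For $z\in V_j$, the Lipschitz bound on $\omega_{ij}$, \eqref{eq:scal} and $h\le\delta$ imply
\[
|\theta_{ij}z|_j^2\le C\Bigl(\sum_{F\in\cF_j^0}\|J_Fz\|_F^2+\int_{\partial\Omega}Mz\cdot z+\delta^{-1}\|z\|^2\Bigr).
\]
The first two terms in the parenthesis add up to at most $|z|_j^2$. If $z=P_jv$ with $v\in V_i$, they are also bounded by $C(\eta_j(v)^2+|v|_i^2)\le C|v|_i^2$. With \eqref{eq:Hu} and Theorem \ref{th:local}, this yields
\[
|H\bu|^2\le C\Bigl(|\bw|^2+\sum_{i,j}|y_{ij}|_j^2+\delta^{-1}\|\bu\|^2\Bigr),
\]
and \eqref{eq:sym} follows from \eqref{eq:key}.

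Finally, we multiply the equation by $H\bu$ and use \eqref{eq:sym} and Young's inequality. This gives $\frac d{dt}(H\bu,\bu)\le C\delta^{-1}(H\bu,\bu)+C\varphi^2$, hence \eqref{eq:stab}.
\end{proof}

\subsection{Convergence analysis for Schwarz waveform relaxation}
The discrete version of \eqref{eq:swr} starts from any $\bu^0\in L^2(0,T;\bV)$. For $n\ge1$, $u_i^n$ solves \eqref{eq:local} with $g=g_i(\bu^{n-1})$, and with the same initial value as the solution $\bu$ of \eqref{eq:scheme}.

\begin{theorem}\label{th:swr}
The errors $\be^n=\bu^n-\bu$ satisfy, for $n\ge0$ and $t\le T$,
\[
\|\be^{n+1}(t)\|^2\le e^{Ct/\delta}\,\frac{(Ct/\delta)^n}{n!}\,\max_{s\le t}\|\be^1(s)\|^2 .
\]
\end{theorem}
\begin{proof}
For $n\ge2$, let $y_{ij}=\theta_{ij}e_j^{n-1}$ and $w_i=e_i^n-\sum_jP_iy_{ij}$. These functions vanish at $t=0$, and by \eqref{eq:nodata} they satisfy
\begin{align*}
(\partial_ty_{ij},v)+b_j(e_j^{n-1},\theta_{ij}v)&=0,\qquad v\in V_j,\\
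(\partial_tw_i,v)+b_i(w_i,v)+r_i(\be^{n-1},v)&=0,\qquad v\in V_i .
\end{align*}
We test with $\Lambda Z_jy_{ij}$ and $Z_iw_i$, and call $E$ the right-hand side of \eqref{eq:H}. By \eqref{eq:key}, $E'\le C\delta^{-1}(E+\|\be^{n-1}\|^2)$. Since $\|\be^n\|^2\le CE$,
\[
\|\be^n(t)\|^2\le\frac C\delta\int_0^te^{C(t-s)/\delta}\|\be^{n-1}(s)\|^2\,ds ,
\]
and the result follows by induction.
\end{proof}

\subsection{Error estimates}
The coupling preserves the order $k+1/2$ known for a single unstructured mesh \cite{JP,EG}.

\begin{theorem}\label{th:err}
Let $u\in C([0,T];H^{k+1}(\Omega))\cap H^1(0,T;L^2(\Omega))$ solve \eqref{eq:pde}, and let $\bu$ solve \eqref{eq:scheme} with $u_i(0)=P_iu_0$. Then
\[
\max_{t\le T}\sum_i\|u-u_i\|_{\Omega_i}^2\le Ce^{CT/\delta}h^{2k+1}\max_{t\le T}\sum_i\|u\|^2_{H^{k+1}(\Omega_i)} .
\]
\end{theorem}
\begin{proof}
Let $\epsilon_i=h^{k+1/2}\|u\|_{H^{k+1}(\Omega_i)}$ and $\Pi u=(P_iu)_i$. Standard polynomial approximation gives
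\begin{equation}\label{eq:approx}
\eta_i(u)^2+\sum_{K\in\cT_i}h_K^{-1}\|u-P_iu\|_K^2\le C\epsilon_i^2 .
\end{equation}
Since $a(u,v)=(f-\partial_tu,v)$, the difference $\be=\Pi u-\bu$ satisfies $\be(0)=0$ and
\[
(\partial_t\be+\cL\be,\bv)=\sum_i\bigl(b_i(P_iu,v_i)-\ell_i(g_i(\Pi u),v_i)-a(u,v_i)\bigr).
\]
We estimate the right-hand side by \eqref{eq:cons1}, where $[u]=0$. Only $\|JP_iu-g_i(\Pi u)\|_{\Gamma_i}$ is not covered by \eqref{eq:approx}. As the weights sum to one, it suffices to bound $J_FP_iu-G_FP_ju$ when $\omega_{ij}(x_F)\ne0$.

In that case the element $K\in\cT_i$ containing $F$ is covered by $\cT_j$ and does not meet $\Gamma_j$. Let $K'\in\cT_j$ maximize the volume of $K\cap K'$, and let $q$ be the polynomial of $P_ju$ on $K'$. The convex set $K\cap K'$ has volume at least $ch_K^N$ and diameter at most $h_K$, so it contains a ball of radius $ch_K$. Hence, by (H3),
\[
\|J_FP_iu-G_FP_ju\|_F\le Ch_K^{-1/2}\|P_iu-q\|_{K\cap K'}+\rho\osc_F(P_ju).
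\]
We have $\|P_iu-q\|_{K\cap K'}\le\|u-P_iu\|_K+\|u-P_ju\|_{K'}$, and only faces of $\cF_j^0$ occur in \eqref{eq:osc}. Summing over $F$ and using \eqref{eq:approx}, we get $\|JP_iu-g_i(\Pi u)\|_{\Gamma_i}\le C(\epsilon_i+\sum_{j\in\cN_i}\epsilon_j)$. Thus \eqref{eq:stab} applies to $\be$ with $\varphi^2=C\sum_i\epsilon_i^2$, and \eqref{eq:approx} completes the proof.
\end{proof}

\subsection{Time discretization}
Since $H$ does not depend on time, stability passes to one-step methods. The constants now depend also on the stability function $R$ of the method.

\begin{corollary}
Suppose that $R$ is A-stable and the time steps satisfy $\tau_n\le c\delta$, or that $R(z)=1+z+z^2/2+z^3/6$ and $\tau_n\le c\min_Kh_K$. Then
$\|\prod_nR(-\tau_n\cL)\|\le C\exp(C\sum_n\tau_n/\delta)$.
\end{corollary}
\begin{proof}
We use the scalar product $(H\cdot,\cdot)$, for which $\cL+\lambda$ is accretive with $\lambda=C/\delta$. In the first case, von Neumann's theorem \cite[Section IV.11]{HW} bounds $\|R(-\tau\cL)\|$ by the supremum of $|R|$ on $\{\operatorname{Re}z\le\tau\lambda\}$, which is at most $1+C\tau\lambda$. In the second case, $\|R(-X)\|\le1$ for every accretive $X$ of small enough norm \cite{Tadmor}. Since $\|\cL\|\le C/\min_Kh_K$, this applies to $X=\tau(\cL+\lambda)$, and $\|R(-\tau\cL)-R(-X)\|\le C\tau\lambda$.
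\end{proof}

The first case includes DG time stepping of any degree on a common time grid, for which $R$ is a subdiagonal Pad\'e approximant of the exponential.

\section{Finite differences on curvilinear overset grids}
We turn to the classical form of the method \cite{Starius,CH}. Here $\Omega$ is a compact manifold without boundary, such as a torus or the sphere of \cite{KS}, and the coefficients are smooth. Constants may depend on all the fixed data, but not on $h$.

\subsection{Interior scheme and interpolation}
Grid $i$ is the image of a part of $h\Z^N$ by a fixed smooth parametrization $\Phi_i:U_i\to\Omega$. In these coordinates $\cA$ becomes $\cA_i=\sum_\alpha A_\alpha^i\partial_\alpha+B^i$, with $A_\alpha^i$ symmetric. We suppose that the coefficients extend to $\R^N$ with all derivatives bounded, which is true after shrinking $U_i$. Let $p\ge1$, let $D_\alpha$ be the centered difference quotient of order $2p$ on $2p+1$ points, and let $\Delta_\alpha$ be the undivided forward difference. With fixed $\nu_i>0$, we set
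\[
Q_i=\sum_\alpha A^i_\alpha D_\alpha+B^i+\frac{\nu_i}h\sum_\alpha(\Delta_\alpha^p)^*\Delta_\alpha^p .
\]
This scheme is dissipative of order $2p$ and accurate of order $2p-1$, as in Kreiss's theorem for the Cauchy problem \cite{Kreiss}.

The equation is solved on a set $X_i\subset h\Z^N$ of active nodes. The inactive nodes in the stencil of an active node form the fringe $Y_i$. The scheme is
\begin{subequations}\label{eq:fd}
\begin{align}
&\partial_tu_i+Q_iu_i=f_i\quad\mbox{on }X_i,\\
&u_i(\xi)=\sum_{j\in\cN_i}\omega_{ij}(\Phi_i(\xi))\sum_\eta c^{ij}_{\xi\eta}\,u_j(\eta)+d_i(\xi),\qquad\xi\in Y_i,\label{eq:fd2}
\end{align}
\end{subequations}
where $d_i$ allows for interpolation errors. We make three assumptions.

\medskip\noindent\textbf{(F1)} $X_i\cup Y_i$ lies in a fixed compact set $K_i\subset U_i$. Within a distance $\rho h$ of each fringe node there is a cubic block of $p^N$ inactive nodes.

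\smallskip\noindent\textbf{(F2)} The weights $\omega_{ij}\in C_c^\infty(\Phi_j(U_j))$ are fixed and sum to one on $\Phi_i(Y_i)$. All nodes in a fixed neighborhood of $\Phi_j^{-1}(\supp\omega_{ij})$ belong to $X_j$.

\smallskip\noindent\textbf{(F3)} Let $\xi'=\Phi_j^{-1}\Phi_i(\xi)$. The coefficients $c^{ij}_{\xi\eta}$ are bounded by $\rho$, vanish for $|\eta-\xi'|>\rho h$, and satisfy $\sum_\eta c^{ij}_{\xi\eta}q(\eta)=q(\xi')$ for all $q\in\PP_{p-1}$.
\medskip

Staircase boundaries are allowed, and for the third order scheme multilinear interpolation satisfies (F3).

\subsection{Stability and error estimates}
For grid functions we set $\|v\|_X^2=h^N\sum_{\xi\in X}|v(\xi)|^2$, and omit $X=h\Z^N$.

\begin{theorem}\label{th:fd}
Under {\rm(F1)--(F3)} and for $h$ small enough, the solution of \eqref{eq:fd} satisfies
\[
\sum_i\|u_i(t)\|_{X_i}^2\le Ce^{Ct}\sum_i\Bigl(\|u_i(0)\|_{X_i}^2+\int_0^t\bigl(\|f_i\|_{X_i}^2+h^{-1}\|d_i\|_{Y_i}^2\bigr)ds\Bigr).
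\]
\end{theorem}
\begin{proof}
For grid functions $v$ and functions $\psi$ on $\R^N$, let
\[
|v|^2=h^{-1}\sum_\alpha\|\Delta_\alpha^pv\|^2,\qquad\|v\|_*=\|v\|+|v|,\qquad\|\psi\|_*=\|\psi\|_{L^2}+h^{p-1/2}\|\psi\|_{H^p}.
\]
Since $D_\alpha$ is skew-adjoint and its commutator with $A^i_\alpha$ is bounded,
\begin{equation}\label{eq:fdcoer}
(Q_iv,v)\ge\nu_i|v|^2-C\|v\|^2 .
\end{equation}

\textbf{A substitute for the projection.} Let $\hat\chi\in C_c^\infty((-\pi,\pi)^N)$ be real, even and equal to $1$ near $0$, and let $Ev(x)=\sum_\eta v(\eta)\chi((x-\eta)/h)$. The Fourier transform of $Ev$ is $\hat\chi(h\kappa)\hat v(\kappa)$, where $\hat v(\kappa)=h^N\sum_\eta v(\eta)e^{-i\kappa\cdot\eta}$. On its support $|h\kappa|^{2p}\le C\sum_\alpha|e^{ih\kappa_\alpha}-1|^{2p}$, so Parseval's identity gives
\begin{equation}\label{eq:E}
\|Ev\|_{L^2}\le C\|v\|,\qquad h^l\|Ev\|_{H^l}\le Ch^{1/2}\|v\|_*\quad(p\le l\le p+N).
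\end{equation}
In particular $\|Ev\|_*\le C\|v\|_*$. We claim that
\begin{equation}\label{eq:fdcons}
|((EQ_i-\cA_iE)v,\psi)|+|((EQ_i^*-\cA_i^*E)v,\psi)|\le C\|v\|_*\|\psi\|_* .
\end{equation}
With $A=A^i_\alpha$, write $EAD_\alpha-A\partial_\alpha E=(EA-AE)D_\alpha+A(ED_\alpha-\partial_\alpha E)$. The first term is bounded from $\ell^2$ to $L^2$, because $\|EA-AE\|\le Ch$ by Schur's test. Both $(ED_\alpha-\partial_\alpha E)v$ and the image by $E$ of the dissipative term are obtained from $Ev$ by Fourier multipliers bounded by $Ch^{2p-1}|\kappa|^{2p}$. They contribute at most $Ch^{2p-1}\|Ev\|_{H^p}\|\psi\|_{H^p}$. Up to bounded operators, the adjoints have the same form with $A^i_\alpha$ replaced by $-A^i_\alpha$. This proves \eqref{eq:fdcons}.

For $j\in\cN_i$, choose $\zeta\in C_c^\infty(\Phi_i(U_i)\cap\Phi_j(U_j))$ equal to $1$ on $\supp\omega_{ij}\cap\Phi_i(K_i)$, and set
\[
W\psi=(\zeta\circ\Phi_i)\,(\psi\circ\Phi_j^{-1}\circ\Phi_i),\qquad P_{ij}=E^*WE .
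\]
The operators $W$ and $W^*$ are bounded on every $H^l$, and $\cA_iW-W\cA_j$ is bounded on $L^2$. For grid functions $y$ and $v$,
\begin{multline*}
((Q_iP_{ij}-P_{ij}Q_j)y,v)=(WEy,(EQ_i^*-\cA_i^*E)v)\\
+((\cA_iW-W\cA_j)Ey,Ev)-((EQ_j-\cA_jE)y,W^*Ev).
\end{multline*}
From \eqref{eq:E} and \eqref{eq:fdcons} we deduce
\begin{equation}\label{eq:fdtransfer}
\|P_{ij}y\|\le C\|y\|,\qquad|((Q_iP_{ij}-P_{ij}Q_j)y,v)|\le C\|y\|_*\|v\|_* .
\end{equation}

\textbf{The fringe.} Let $y_{ij}=(\omega_{ij}\circ\Phi_j)u_j$, extended by zero, and let $I_{ij}u_j$ be the term of index $j$ in \eqref{eq:fd2}. We show that
\begin{equation}\label{eq:fringe}
\|I_{ij}u_j-P_{ij}y_{ij}\|_{Y_i}\le Ch^{1/2}\bigl(|y_{ij}|+\|u_j\|_{X_j}\bigr).
\end{equation}
Write $y=y_{ij}$ and $x=\Phi_i(\xi)$, and in this step replace $u_j$ by zero outside $X_j$. If $\omega_{ij}(x)=0$ and $\zeta(x)\ne0$, choose any coefficients as in (F3). Then $I_{ij}u_j(\xi)=\zeta(x)\sum_\eta c^{ij}_{\xi\eta}\,\omega_{ij}(x)u_j(\eta)$ on $Y_i$. We turn this expression into $P_{ij}y(\xi)$ by four replacements, and bound the error of each in $\|\cdot\|_{Y_i}$.

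Replacing $\omega_{ij}(x)u_j(\eta)$ by $y(\eta)$ costs $Ch\|u_j\|_{X_j}$. Replacing $y(\eta)$ by $Ey(\eta)$ costs $Ch^{1/2}|y|$, since $|1-\hat\chi(\kappa)|\le C|\kappa|^p$. For the other two we use the scaled Sobolev inequality
\[
h^N\sum_b\sup_b|\psi|^2\le C\sum_{l=0}^Nh^{2l}\|\psi\|_{H^l}^2,
\]
valid for families of balls $b$ of radius $\rho h$ with bounded overlap. We replace $\sum_\eta c^{ij}_{\xi\eta}Ey(\eta)$ by $Ey(\xi')$. By (F3), Taylor's formula and \eqref{eq:E}, this costs $Ch^{1/2}\|y\|_*$. We have now reached $\psi(\xi)$ with $\psi=WEy$. The difference $E^*\psi-\psi$ is the restriction to the grid of the function with Fourier transform $(\hat\chi(h\kappa)-1)\hat\psi$, and its norm is at most $C\sum_{l=p}^{p+N}h^l\|\psi\|_{H^l}\le Ch^{1/2}\|y\|_*$. This proves \eqref{eq:fringe}.

Next, let $Y_i'$ be the set of nodes within a distance $ph$ of $Y_i$. If $w$ vanishes outside $X_i$, then
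\begin{equation}\label{eq:poinc}
\|w\|_{Y_i'}\le Ch^{1/2}|w| .
\end{equation}
Indeed, take a cube of side $Ch$ around a fringe node, large enough to contain its neighbors in $Y_i'$ and the block of (F1). If all the $\Delta_\alpha^pw$ vanish in the cube, $w$ is a polynomial of degree less than $p$ in each variable there. It vanishes on the block, hence on the cube. Equivalence of norms in finitely many configurations, and summation over the cubes, give \eqref{eq:poinc}.

\textbf{The energy estimate.} By (F2), $y_{ij}$ solves $\partial_ty_{ij}+Q_jy_{ij}=f_{ij}$ on the whole of $h\Z^N$, with $\|f_{ij}\|\le C(\|u_j\|_{X_j}+\|f_j\|_{X_j})$. By \eqref{eq:fdcoer},
\begin{equation}\label{eq:fdy}
\frac12\frac d{dt}\|y_{ij}\|^2+\nu_j|y_{ij}|^2\le C\bigl(\|u_j\|_{X_j}^2+\|f_j\|_{X_j}^2\bigr).
\end{equation}
Let $w_i$ and $e_i$ be the restrictions of $u_i-\sum_jP_{ij}y_{ij}$ to $X_i$ and to $Y_i$, extended by zero. On $X_i$,
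\[
\partial_tw_i+Q_iw_i=f_i-Q_ie_i-\sum_{j\in\cN_i}\bigl(P_{ij}f_{ij}+(Q_iP_{ij}-P_{ij}Q_j)y_{ij}\bigr).
\]
We multiply by $w_i$. By \eqref{eq:poinc}, $|(Q_ie_i,w_i)|\le Ch^{-1/2}\|e_i\|\,|w_i|$. Using \eqref{eq:fdcoer}, \eqref{eq:fdtransfer}, \eqref{eq:fringe} and Young's inequality, we get
\[
\frac d{dt}\|w_i\|^2\le C\sum_{j\in\cN_i}|y_{ij}|^2+Ch^{-1}\|d_i\|_{Y_i}^2+C\sum_{j=1}^I\bigl(\|u_j\|_{X_j}^2+\|f_j\|_{X_j}^2\bigr).
\]
Adding a large multiple of \eqref{eq:fdy} removes the terms $|y_{ij}|^2$. Since $\sum\|w_i\|^2+\sum\|y_{ij}\|^2$ is equivalent to $\sum\|u_i\|_{X_i}^2$, Gr\"onwall's lemma ends the proof.
\end{proof}

\begin{corollary}
Suppose moreover that the interpolation is exact on $\PP_{r-1}$ with $r\ge p$, and that each $Y_i$ has $O(h^{1-N})$ nodes. For a smooth solution, with exact data and $d_i=0$, the $\ell^2$ error of \eqref{eq:fd} on $[0,T]$ is $O(h^{\min(2p-1,\,r)})$.
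\end{corollary}
\begin{proof}
The error solves \eqref{eq:fd} with zero initial value, $f_i=O(h^{2p-1})$ and $d_i=O(h^r)$ pointwise. Thus $h^{-1}\|d_i\|_{Y_i}^2=O(h^{2r})$.
\end{proof}

\section{Instability results}
We return to the DG scheme \eqref{eq:scheme}, with $G_F$ the exact trace. In this section $h$ denotes the lattice step, and $1/h$ is an integer.

\subsection{The case of characteristic faces}
Take $\partial_tu+\partial_1u=0$ on the torus $\R^2/(8\Z)^2$. The first mesh consists of the squares of $h\Z^2$ in $\Omega_1=\{|x_2|<3\}$. The second one consists of the rotated squares
\[
|x_1-ah|+|x_2-bh|\le h,\qquad a,b\in\Z,\quad a+b\mbox{ even},\quad 1\le bh\le7 .
\]
Thus $\Gamma_2$ is made of two zigzag lines within a distance $h$ of $x_2=\pm1$. Each grid is the donor of the other one, and (H1), (H3), (H4) hold with $\delta=1$. The horizontal faces of $\cT_1$ are characteristic.

\begin{theorem}\label{th:unstable}
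Let $k\ge0$ and $T>0$. Suppose that $S_F$ is diagonal with entries $0\le\sigma_{F,l}\le\rho$, that $\sigma_{F,0}\ge\frac12|\An|$, and that $\sigma_{F,k}=0$ on the horizontal faces. Then there is $c>0$ such that, for $h$ small enough,
\[
\sup_{0\le t\le T}\|e^{-t\cL}\|\ge c\,h^{-1/(4k+4)} .
\]
\end{theorem}

This covers the upwind flux for every $k$, and the Lax--Friedrichs flux for $k\ge1$. It also shows that on characteristic faces even the last of the penalties required by (H2) cannot be omitted.

\begin{proof}
We may decrease $T$, and constants depend on it. Let $\phi(x_2)$ be a sum of B-splines of degree $k$ with knots in $h\Z$, equal to $1$ for $\bigl||x_2|-1\bigr|\le2h$ and supported in $\bigl||x_2|-1\bigr|\le(k+2)h$. Then $\|\phi\|^2\le Ch$. Only the derivative of order $k$ of $\phi$ jumps, and only on horizontal faces, so $L_1\phi=0$. On $\Gamma_2$, $\phi$ provides the same data as the constant $1$. We show that these data build up in the second grid a layer of width $d=h^{1-1/(2k+2)}$.

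Let $z(t)=e^{-tL_2}1$ and $\mu=\sup_{t\le T}\|1-z(t)\|_{\Omega_2}$. Let $\cL'$ be $\cL$ with the data on $\Gamma_1$ set to zero, so that $e^{-t\cL'}(\phi,0)=(\phi,1-z(t))$. Each application of $\cL'$ advances by one row of $\cT_2$, hence $\cL^n(\phi,0)=(\cL')^n(\phi,0)$ for $n\le1/h$. Both operators have norm at most $C_0/h$. If $eC_0T\le1/3$, the two exponential series applied to $(\phi,0)$ differ by at most $2\sum_{n>1/h}(eC_0T)^n\|\phi\|\le\|\phi\|$. Therefore
\begin{equation}\label{eq:mu}
\mu\le Ch^{1/2}\sup_{t\le T}\|e^{-t\cL}\|,
\end{equation}
and it suffices to prove $\mu^2\ge cd$.

Let $\bar z=T^{-1}\int_0^Tz\,dt$ and $s=s_2(\bar z,\bar z)=b_2(\bar z,\bar z)$. Then $\|1-\bar z\|_{\Omega_2}\le\mu$, and $L_2\bar z=(1-z(T))/T$ has norm at most $\mu/T$. Take a smooth function $\psi(x_2)$, varying at scale $d$, equal to $0$ for $\bigl||x_2|-1\bigr|\le d$ and to $1$ for $\bigl||x_2|-1\bigr|\ge2d$. By the choice of $d$,
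\[
\eta_2(\psi)\le C(h/d)^{k+1/2}=Cd^{1/2},\qquad\|\bar z-P_2\psi\|\le\mu+Cd^{1/2}.
\]
By \eqref{eq:a2}, $a(\bar z,\psi)=0$, so $b_2(\bar z,P_2\psi)=a(\bar z,P_2\psi-\psi)+s_2(\bar z,P_2\psi)$. In \eqref{eq:a1} the volume term vanishes by orthogonality, and $\psi=0$ near $\Gamma_2$. Hence $|b_2(\bar z,P_2\psi)|\le Cs^{1/2}d^{1/2}$. Since $s=(L_2\bar z,\bar z-P_2\psi)+b_2(\bar z,P_2\psi)$, we obtain $s\le C(\mu^2+d)$.

Testing $L_2\bar z$ with the piecewise derivative $\partial_1\bar z$ gives $\|\partial_1\bar z\|\le C(\mu+h^{-1/2}s^{1/2})$. The faces of $\cT_2$ are transverse to the flow, so a polynomial $q$ with $\partial_1q=0$ which vanishes on one of them is zero. By scaling, $\|J_F\bar z\|_F^2\le C(\|[\bar z]\|_F^2+h\|\partial_1\bar z\|_{O_F}^2)$. As $|\An|=1/\sqrt2$ on these faces, summation gives
\begin{equation}\label{eq:upper}
|\bar z|_2^2\le C(s+h\mu^2)\le C(\mu^2+d).
\end{equation}

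Let $U$ be the union of the first $R$ rows of $\cT_2$ from $x_2=1$. It has area $8Rh$, and splits into diagonal chains of $R$ elements, each starting at an artificial face. On an element $K$ of a chain, $\bar z$ is the sum of the polynomials $\pm q_F(\bar z)$ over the preceding faces, and $\|q_F(\bar z)\|_K\le CR^kh^{1/2}\|J_F\bar z\|_F$. Thus $\|\bar z\|_U^2\le CR^{2k+2}h|\bar z|_2^2$, and with \eqref{eq:upper},
\[
8Rh\le2\|1-\bar z\|_U^2+2\|\bar z\|_U^2\le2\mu^2+CR^{2k+2}h\,(\mu^2+d).
\]
We take $R=\lfloor\beta d/h\rfloor$ with $0<\beta<1$. Then $R^{2k+2}h\le\beta^{2k+2}$, and for small $h$ we get $4\beta d\le C\mu^2+C\beta^{2k+2}d$. For $\beta$ small enough this gives $\mu^2\ge cd$, and \eqref{eq:mu} ends the proof.
\end{proof}

\subsection{The case of a thin overlap}
The last result shows that the exponent $t/\delta$ in Theorem \ref{th:stab} cannot be improved under our assumptions. The example uses penalties which vary strongly from face to face, and does not exclude that particular schemes are stable with a thin overlap.

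\begin{theorem}\label{th:thin}
Let $n\ge3$, $k=1$, $\Omega=(-1,1)$, $\Omega_1=(-1,nh)$ and $\Omega_2=(-nh,1)$, with uniform meshes of step $h<1/n$. There are $a,c,\rho>0$ depending only on $n$, and fully penalized schemes for $\partial_tu+a\partial_xu=0$ satisfying {\rm(H1)--(H4)} with $\delta=nh$, such that $\|e^{-t\cL}\|\ge e^{ct/h}$ for all $t\ge0$.
\end{theorem}
\begin{proof}
After the change of variable $x\mapsto x/h$, $h\cL$ is the operator of the scheme on a unit mesh. We need an eigenvalue of it with real part at most $-c$, uniformly in the length of the interval.

We first take $a=0$, $M=0$ and degenerate penalties. On grid 1, let $S_F=0$ at the nodes $x\le-n$, $S_F=\operatorname{diag}(\varepsilon,0)$ at $x=-1$, and let $S_F$ be the identity at the other nodes. Grid 2 is the mirror image. The cells outside $(-n,n)$ decouple, and the operator is the direct sum of zero and a fixed matrix. We restrict this matrix to the invariant subspace $u_2(x)=u_1(-x)$, on which the unknown is $u_1$ on $(-n,n)$.

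For $\varepsilon=0$ it is block triangular. The block on $(-n,-1)$ is symmetric nonnegative, and its kernel consists of the affine functions. The block on $(-1,n)$ is positive definite, and is driven by the first one through the data at $x=n$. So zero is a semisimple double eigenvalue. The right eigenvectors are equal to $q(x)$ on $(-n,-1)$ and to $q(-x)$ on $(-1,n)$, with $q$ affine. The left eigenvectors are the affine functions $v$ on $(-n,-1)$, extended by zero.

The jump of a right eigenvector at $x=-1$ is $q(-1)-q(1)=-2q'$. By first order perturbation theory, the eigenvalues near zero are $\varepsilon\lambda+o(\varepsilon)$, where
\[
\lambda\int_{-n}^{-1}q\,v\,dx=-2q'\,v(-1)\qquad\mbox{for all affine }v .
\]
Constants $q$ give $\lambda=0$. Testing with $v=x+(n+1)/2$ shows that the other eigenvalue is $\lambda=-12/(n-1)^2$. We fix $\varepsilon$ so small that the matrix has an eigenvalue in the open left half-plane.

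On a small circle around this eigenvalue, the resolvent of the full operator is bounded independently of $h$. We now add $a$ times the identity to every $S_F$, and take the velocity $a>0$ with $M=a$. The scheme satisfies (H2), and the operator changes by at most $Ca$ in norm, uniformly in $h$. For $a$ small enough the Riesz projection of the circle is still nonzero, so the circle still encloses an eigenvalue.
\end{proof}

\section{Conclusion}
With a fixed overlap, the exchange of boundary data between dissipative schemes on overset grids is stable and convergent for linear symmetric hyperbolic systems, in any dimension and at any order. The proof compares each solution with a projection of its donors, and pays for the mismatch with the dissipation of the donors. Without dissipation on characteristic faces, or with an overlap proportional to the mesh size, stability can fail. The analysis does not cover abrupt changes of donor along an artificial boundary, finite differences with physical boundaries, moving grids, or uniformity in the polynomial degree.

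\begin{thebibliography}{99}

\bibitem{ABH} J.~B. Angel, J.~W. Banks, and W.~D. Henshaw, \emph{High-order upwind schemes for the wave equation on overlapping grids: Maxwell's equations in second-order form}, J. Comput. Phys., 352 (2018), pp.~534--567.

\bibitem{Berger} M.~J. Berger, \emph{Stability of interfaces with mesh refinement}, Math. Comp., 45 (1985), pp.~301--318.

\bibitem{Burman} E.~Burman, \emph{Ghost penalty}, C. R. Math. Acad. Sci. Paris, 348 (2010), pp.~1217--1220.

\bibitem{CH} G.~Chesshire and W.~D. Henshaw, \emph{Composite overlapping meshes for the solution of partial differential equations}, J. Comput. Phys., 90 (1990), pp.~1--64.

\bibitem{EG} A.~Ern and J.-L. Guermond, \emph{Discontinuous Galerkin methods for Friedrichs' systems. I. General theory}, SIAM J. Numer. Anal., 44 (2006), pp.~753--778.

\bibitem{GBOT} M.~C. Galbraith, J.~A. Benek, P.~D. Orkwis, and M.~G. Turner, \emph{A discontinuous Galerkin Chimera scheme}, Comput. Fluids, 98 (2014), pp.~27--53.

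\bibitem{GLWN} J.~Glaubitz, J.~Lampert, A.~R. Winters, and J.~Nordstr\"om, \emph{Towards provable energy-stable overset grid methods using sub-cell summation-by-parts operators}, J. Comput. Phys., doi:10.1016/j.jcp.2026.115347; arXiv:2509.21442.

\bibitem{GKS} B.~Gustafsson, H.-O. Kreiss, and A.~Sundstr\"om, \emph{Stability theory of difference approximations for mixed initial boundary value problems. II}, Math. Comp., 26 (1972), pp.~649--686.

\bibitem{HW} E.~Hairer and G.~Wanner, \emph{Solving Ordinary Differential Equations II}, 2nd ed., Springer, 1996.

\bibitem{HJS} L.~Halpern, C.~Japhet, and J.~Szeftel, \emph{Optimized Schwarz waveform relaxation and discontinuous Galerkin time stepping for heterogeneous problems}, arXiv:1006.2601, 2010.

\bibitem{JP} C.~Johnson and J.~Pitk\"aranta, \emph{An analysis of the discontinuous Galerkin method for a scalar hyperbolic equation}, Math. Comp., 46 (1986), pp.~1--26.

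\bibitem{KS} A.~Kageyama and T.~Sato, \emph{``Yin-Yang grid'': An overset grid in spherical geometry}, Geochem. Geophys. Geosyst., 5 (2004), Q09005.

\bibitem{KNG} D.~A. Kopriva, J.~Nordstr\"om, and G.~J. Gassner, \emph{On the theoretical foundation of overset grid methods for hyperbolic problems: Well-posedness and conservation}, J. Comput. Phys., 448 (2022), 110732.

\bibitem{KWN} D.~A. Kopriva, A.~R. Winters, and J.~Nordstr\"om, \emph{Energy bounds for discontinuous Galerkin spectral element approximations of well-posed overset grid problems for hyperbolic systems}, arXiv:2405.04668, 2024.

\bibitem{Kreiss} H.-O. Kreiss, \emph{On difference approximations of the dissipative type for hyperbolic differential equations}, Comm. Pure Appl. Math., 17 (1964), pp.~335--353.

\bibitem{Lions} P.-L. Lions, \emph{On the Schwarz alternating method III: A variant for nonoverlapping subdomains}, in Third International Symposium on Domain Decomposition Methods for Partial Differential Equations, SIAM, 1990, pp.~202--223.

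\bibitem{Michelson} D.~Michelson, \emph{Stability theory of difference approximations for multidimensional initial-boundary value problems}, Math. Comp., 40 (1983), pp.~1--45.

\bibitem{Reichert} A.~H. Reichert, \emph{Stable numerical methods for hyperbolic partial differential equations using overlapping domain decomposition}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 2011.

\bibitem{SPB} N.~Sharan, C.~Pantano, and D.~J. Bodony, \emph{Time-stable overset grid method for hyperbolic problems using summation-by-parts operators}, J. Comput. Phys., 361 (2018), pp.~199--230.

\bibitem{SK} Y.~Shizuta and S.~Kawashima, \emph{Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation}, Hokkaido Math. J., 14 (1985), pp.~249--275.

\bibitem{Starius} G.~Starius, \emph{On composite mesh difference methods for hyperbolic differential equations}, Numer. Math., 35 (1980), pp.~241--255.

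\bibitem{SB} J.~L. Steger and J.~A. Benek, \emph{On the use of composite grid schemes in computational aerodynamics}, Comput. Methods Appl. Mech. Engrg., 64 (1987), pp.~301--320.

\bibitem{Tadmor} E.~Tadmor, \emph{From semidiscrete to fully discrete: Stability of Runge--Kutta schemes by the energy method. II}, in Collected Lectures on the Preservation of Stability under Discretization, SIAM, 2002, pp.~25--49.

\end{thebibliography}

\end{document}
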